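\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{data}[equation]{Data}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{convention}{Convention}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bT}{\mathbf T}

\title{Packed Words and the Equations of Rees Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Almost linear presentation, Rational normal scroll, Rees algebra}

\begin{document}

\begin{abstract}
Let $I$ be a height two ideal of $R=k[x,y]$, generated by forms of one degree, whose presenting matrix is linear apart from one column of degree $n$. Kustin, Polini, and Ulrich found explicit generators for the defining ideal of the Rees algebra $R[It]$. We give a short, self-contained proof of their theorem. Each variable is regarded as a box which holds some tokens. The equations of a rational normal scroll move a token from one box to another, and each remaining equation is obtained by removing $n$ tokens, one at a time, from a monomial. A count of boxes and tokens in two congruences shows that no other equations are needed.
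\end{abstract}

\maketitle

\section*{Introduction.}

The subject of this paper is the ideal of polynomial relations among the generators of an ideal. If $I=(\delta_1,\dots,\delta_m)$ is an ideal of a ring $R$, then these relations form the kernel $\cA$ of the $R$-algebra map
$$\Pi\colon S=R[T_1,\dots,T_m]\longrightarrow R[It],\qquad T_i\longmapsto \delta_it,$$
and $\cA$ is called the \emph{defining ideal} of the Rees algebra $R[It]$. The relations that are linear in the $T_i$ can be read from a presenting matrix $\varphi$ of $I$. The problem is to find the others.

We take $R=k[x,y]$, and we take $I$ to be a height two ideal, generated by forms of one degree, for which $\varphi$ has column degrees $(1,\dots,1,n)$. For $m=3$, generators of $\cA$ were conjectured by Hong, Simis, and Vasconcelos \cite{HSV}, and the conjecture was proved by Cox, Hoffman, and Wang \cite{CHW}. Kustin, Polini, and Ulrich \cite[Theorem 3.6]{KPU} gave closed formulas for all $m$. Their generators consist of the quadrics that generate the ideal $H$ of a rational normal scroll, together with three further families of polynomials. They use the normality of $S/H$ to identify $\cA/H$ with a symbolic power of a height one prime, import the generators of this symbolic power from \cite{KPUd}, and carry those generators back to $S$ by a calculation.

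A second route, suggested in \cite[Remark 2.14]{KPU}, passes to a polynomial overring of $S/H$ in which the relations form a principal ideal. Madsen \cite[Theorem 3.9 and Example 3.20]{M} obtains the overring from a double dual and recovers the theorem from a result about arbitrary column degrees. The simplest earlier proof known to us is that of Cortadellas Ben\'{\i}tez, Cox, and D'Andrea \cite[Theorem 2.9]{CCD}. It starts from the description of $I$ as a truncated complete intersection (see also \cite{LP}). It then uses the Rees algebra of that complete intersection, a Gr\"obner basis of $H$, and an auxiliary monomial ideal, and it specifies the equations as preimages of elements of the overring. All of these proofs replace $\cA/H$ by another module, find generators of that module, and lift them.

Our proof instead rewrites a given relation directly. We regard each variable of $S$ as a box holding tokens, in such a way that the generators of $H$ move a token between two boxes. Let $g=\sum c_sx^{n-s}y^s$ be the relation that comes from the non-linear column of $\varphi$. If a monomial $W$ holds at least $n$ tokens, and $W_s$ is what remains after $s$ of them are removed, then
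$$G_W=c_0W_0+c_1W_1+\dots+c_nW_n\qquad\text{satisfies}\qquad x^nG_W\equiv gW \pmod H.$$
This one formula produces all three families of \cite{KPU}, term for term. Now let $F$ be any relation. For large $N$, both $x^NF$ and $y^NF$ are multiples of $g$ modulo $H$. Counting boxes and tokens in these two congruences shows that $F$ is congruent to a linear combination of the $G_W$.

The only ring-theoretic property of the scroll that we need is that $H$ is prime, and the tokens give this in a few lines. The proof makes no use of divisors, dimension theory, the Hilbert--Burch formula for the $\delta_i$, the complete intersection attached to $I$, or factorization in an overring. It treats all families of equations and both shapes of the scroll at once.

Several ingredients are taken from earlier work. Our packed words are, after the rows of the scroll matrix are interchanged, the normal forms of \cite[Section 1]{KPUd}, where they are also shortened to produce generators. The monomial substitution of Lemma \ref{pack} is classical; it is used in \cite[Remark 3.17]{KPU} to check the equations one coefficient $c_s$ at a time. Observation \ref{sat} is the standard description of $\cA$ as a saturation, on which \cite{M} also relies. What we contribute is the counting argument in Theorem \ref{main}, together with the removal rule which makes that argument end at the closed formulas.

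Section one introduces the tokens. Section two justifies the normal form of the linear columns of $\varphi$. The theorem is proved in Section three. In Section four we deduce the minimality of the generators and the description of $\cA/H$ as a symbolic power, which was the starting point in \cite{KPU}.

\begin{convention}
The field $k$ is arbitrary. Results in the references are cited by their numbers in the arXiv versions.
\end{convention}

\section{Boxes, tokens, and the scroll.}

In this section we fix the notation and show, in Lemma \ref{pack}, how to calculate modulo $H$. Let $I$ be a height two ideal of $R=k[x,y]$ with homogeneous resolution
\begin{equation}\label{res}
0\to R(-d-1)^{m-2}\oplus R(-d-n)\xrightarrow{\ \varphi=[\varphi'\ \varphi'']\ }R(-d)^m\xrightarrow{[\delta_1\,\cdots\,\delta_m]}I\to 0,
\end{equation}
where $m\ge 3$ and $n\ge 2$. Let $S$, $\Pi$, and $\cA$ be as in the Introduction, and write $\bT=[T_1\,\cdots\,T_m]$. The following normalization is the one in force in \cite[Theorem 3.6]{KPU}. By Proposition \ref{normal}, it can always be achieved.

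\begin{data}\label{data}
There are $\rho\in\{1,2\}$ and integers $\sigma_1\ge\dots\ge\sigma_\rho\ge1$, with sum $m-2$, such that the entries of $\bT\varphi'$ are
$$xT_{i,j}-yT_{i,j+1}\qquad(1\le i\le\rho,\quad 1\le j\le\sigma_i).$$
Here $T_{1,1},\dots,T_{1,\sigma_1+1},\dots,T_{\rho,\sigma_\rho+1}$ are new names for $T_1,\dots,T_{m-2+\rho}$. Put
$$\ell=\rho+1,\qquad \sigma_\ell=1,\qquad T_{\ell,1}=y,\qquad T_{\ell,2}=x.$$
If $\rho=1$, put also $\sigma_3=0$ and $T_{3,1}=T_m$. In either case, $\sigma_1\ge\sigma_2\ge\sigma_3$, and the variables of $S$ over $k$ are the $T_{i,j}$ with $1\le i\le 3$ and $1\le j\le\sigma_i+1$.

Let $\psi$ be the matrix with columns $\left[\begin{smallmatrix}T_{i,j}\\T_{i,j+1}\end{smallmatrix}\right]$, for $1\le i\le3$ and $1\le j\le\sigma_i$, and let $H=I_2(\psi)$. The symbol $\equiv$ denotes congruence modulo $H$. Finally, write
$$g=\bT\varphi''=\sum_{s=0}^nc_sx^{n-s}y^s,\qquad\text{with } c_s\in k[T_1,\dots,T_m].$$
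\end{data}

\begin{definition}
The variable $T_{i,j}$ is a \emph{box} of \emph{kind} $i$ and \emph{capacity} $\sigma_i$ which holds $j-1$ \emph{tokens}. Thus $y$ is an empty box of capacity one, $x$ is a full box of capacity one, and a monomial is a collection of boxes. Two monomials \emph{have the same boxes} if they have equally many factors of each kind.

A \emph{word} is a monomial whose factors have been listed so that the kinds do not decrease from left to right. A word is \emph{packed} if every box to the left of a non-empty box is full.
\end{definition}

A packed word is filled from the left, so it is determined by its boxes and its total number of tokens.

\begin{lemma}\label{pack}
Adopt Data \ref{data}.
\begin{enumerate}
\item[(a)] Every monomial is congruent to the packed word with the same boxes and the same number of tokens. Hence two monomials with the same boxes and the same number of tokens are congruent.
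\item[(b)] The ideal $H$ is homogeneous with respect to the number of tokens and with respect to the number of boxes of each kind.
\item[(c)] The packed words form a $k$-basis of $S/H$, and $H$ is a prime ideal which contains neither $x$ nor $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $H$ are the binomials
$$T_{i,j}T_{i',j'+1}-T_{i,j+1}T_{i',j'}\qquad(1\le j\le\sigma_i,\quad 1\le j'\le\sigma_{i'}).$$
They say that a token may be moved from any non-empty box to any other box that is not full. This gives (b), and moving tokens to the left for as long as possible gives (a).

The $k$-algebra map $S\to k[z,u_1,u_2,u_3]$ with $T_{i,j}\mapsto z^{j-1}u_i$ records the boxes and the number of tokens of a monomial. So it kills $H$ and sends distinct packed words to distinct monomials. The packed words span $S/H$ by (a). Therefore they form a basis, and $S/H$ embeds in a polynomial ring. The images of $x$ and $y$ are not zero.
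\end{proof}

\begin{observation}\label{sat}
The ideal $H+(g)$ is contained in $\cA$. If $F\in\cA$, then $x^NF$ and $y^NF$ lie in $H+(g)$ for all large $N$.
\end{observation}

\begin{proof}
The entries of $\bT\varphi$ lie in $\cA$. Thus $g\in\cA$ and $[x\ \ {-y}]\,\Pi(\psi)=0$. Since $R[t]$ is a domain, the $2\times2$ minors of $\Pi(\psi)$ vanish, and $H\subseteq\cA$.

For the second assertion we may take $F$ homogeneous of degree $e\ge1$ in $T_1,\dots,T_m$. By \eqref{res}, each $\delta_iT_j-\delta_jT_i$ is an $R$-linear combination of the entries of $\bT\varphi$, and these entries lie in $H+(g)$. Hence, in $S/(H+(g))$,
$$\delta_i^eF=F(\delta_iT_1,\dots,\delta_iT_m)=T_i^eF(\delta_1,\dots,\delta_m)=0.$$
The homogeneous ideal $(\delta_1^e,\dots,\delta_m^e)$ of $R$ has height two, so it contains powers of $x$ and $y$.
\end{proof}

\section{The linear syzygies.}

The purpose of this section is to show that Data \ref{data} places no restriction on $I$. This is the content of \cite[Proposition 2.1]{KPU}, and it is a case of Kronecker's classification of matrix pencils. We include a short proof.

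\begin{proposition}\label{normal}
After changes of basis in $R(-d)^m$ and $R(-d-1)^{m-2}$, the resolution \eqref{res} satisfies Data \ref{data}.
\end{proposition}

We derive the proposition from a known decomposition of spaces of binary forms. It belongs to the theory of ancestor ideals; see \cite{I} and \cite[Section 4.2]{CI}.

\begin{lemma}\label{strings}
If $V$ is a subspace of $R_d$, then there are integers $\tau_1,\dots,\tau_p\ge0$ and non-zero forms $F_i$ of degree $d-\tau_i$ with
$$V=\bigoplus_{i=1}^pR_{\tau_i}F_i\qquad\text{and}\qquad R_1V=\bigoplus_{i=1}^pR_{\tau_i+1}F_i.$$
\end{lemma}

\begin{proof}
Induct on $d$, starting at $d=-1$, where $V=0$. Let
$$U=\{F\in R_{d-1}\mid xF,\,yF\in V\}.$$
By induction, $U=\bigoplus R_{\tau_i-1}F_i$ and $R_1U=\bigoplus R_{\tau_i}F_i$, with each $\tau_i\ge1$. Enlarge the list of the $F_i$ by a basis of a complement of $R_1U$ in $V$, and put $\tau_i=0$ for the new members. This gives the decomposition of $V$. Since $xV\cap yV=xyU$, we have
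$$\dim R_1V=2\dim V-\dim U=2\sum(\tau_i+1)-\sum\tau_i=\sum(\tau_i+2).$$
So the sum $R_1V=\sum R_{\tau_i+1}F_i$ is direct.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
Apply the lemma to $V=I_d$. Because $n\ge2$, the resolution \eqref{res} gives $\dim V=m$ and $\dim R_1V=2m-(m-2)=m+2$. Therefore $p=2$ and $\tau_1+\tau_2=m-2$. Arrange that $\tau_1\ge\tau_2$, and let $\sigma_1,\dots,\sigma_\rho$ be the positive $\tau_i$. Generate $I$ by the forms
$$\delta_{i,j}=x^{j-1}y^{\tau_i+1-j}F_i\qquad(1\le i\le2,\quad 1\le j\le\tau_i+1).$$
The $m-2$ syzygies $x\delta_{i,j}-y\delta_{i,j+1}=0$ are linearly independent over $k$. The space of linear syzygies has dimension $m-2$, so they may be taken as the columns of $\varphi'$.
\end{proof}

\section{The equations of the Rees algebra.}

Data \ref{data} is in effect from now on. We define the equations by a single rule and prove, in Theorem \ref{main}, that they generate $\cA$. Afterwards, in Proposition \ref{expand}, we write them out in the notation of \cite{KPU}.

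\begin{definition}\label{G}
Let $W$ be a packed word with at least $n$ tokens. Number its tokens from left to right. For $0\le s\le n$, let $W_s$ be the word obtained by removing the first $s$ tokens and keeping all of the boxes. Define
$$G_W=\sum_{s=0}^nc_sW_s.$$
The word $W$ is \emph{critical} if its $n^{\text{th}}$ token lies in its last box. Define
$$\cL=H+(\{G_W\mid W\text{ is critical}\}).$$
\end{definition}

\begin{example}
Take $m=4$, $\rho=1$, and $n=3$. Then $T_1,T_2,T_3$ are boxes of capacity two which hold $0,1,2$ tokens. The critical words are $xxx$, $T_3x$, $T_3T_2$, and $T_3T_3$. They give $g$ and
\begin{align*}
&c_0T_3x+c_1T_2x+c_2T_1x+c_3T_1y,\\
&c_0T_3T_2+c_1T_2T_2+c_2T_1T_2+c_3T_1T_1,\\
&c_0T_3T_3+c_1T_2T_3+c_2T_1T_3+c_3T_1T_2.
\end{align*}
\end{example}

\begin{observation}\label{key}
If $W$ is a packed word with at least $n$ tokens, then
$$G_W\in\cL,\qquad x^nG_W\equiv gW,\qquad\text{and}\qquad y^nG_W\equiv gW_n.$$
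\end{observation}

\begin{proof}
Cut $W=W'W''$ just after the box which holds the $n^{\text{th}}$ token. Then $W'$ is critical and $G_W=G_{W'}W''\in\cL$. In each of
$$x^nW_s\equiv x^{n-s}y^sW\qquad\text{and}\qquad y^nW_s\equiv x^{n-s}y^sW_n,$$
the two sides have the same boxes and the same number of tokens, so both congruences hold by Lemma \ref{pack}(a). Multiply by $c_s$ and sum over $s$.
\end{proof}

\begin{theorem}[Kustin, Polini, and Ulrich]\label{main}
The defining ideal $\cA$ of $R[It]$ is equal to $\cL$.
\end{theorem}

\begin{proof}
Observations \ref{sat} and \ref{key} give $H\subseteq\cA$ and $x^n\Pi(G_W)=0$. Hence $\cL\subseteq\cA$.

Let $F\in\cA$; we may assume that $F\notin H$. By Observation \ref{sat}, there are $N\ge n$ and $E,E'\in S$ with $x^NF\equiv gE$ and $y^NF\equiv gE'$. Since $H$ is prime, $g$ is not in $H$, and $g$ may be cancelled from $gy^NE\equiv gx^NE'$. Thus
\begin{equation}\label{two}
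y^NE\equiv x^NE'\qquad\text{and}\qquad gE\equiv x^NF.
\end{equation}
By Lemma \ref{pack}(b), we may compare homogeneous components in \eqref{two}.

In the first congruence, count tokens. Every monomial on the right has at least $N$ tokens, and $y^N$ has none. So the terms of $E$ with fewer than $N$ tokens have a sum $E_0$ with $y^NE_0\equiv0$. Then $E_0\equiv0$, and we delete these terms from $E$.

In the second congruence, count boxes of kind $\ell$; that is, take the degree in $x$ and $y$. Every monomial on the right has at least $N$ such boxes, and every monomial of $g$ has exactly $n$. So the terms of $E$ with fewer than $N-n$ such boxes have a sum $E_1$ with $gE_1\equiv0$. We delete these terms as well.

Now each monomial of $E$ has at least $N$ tokens and at least $N-n$ boxes of kind $\ell$. Move tokens so as to fill $N-n$ of these boxes, and pack the rest of the monomial. The result is $x^{N-n}W$, where $W$ is a packed word with at least $n$ tokens. Hence $E\equiv x^{N-n}\sum\lambda_WW$ for some $\lambda_W\in k$, and Observation \ref{key} gives
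$$x^NF\equiv gE\equiv x^{N-n}\sum\lambda_W\,gW\equiv x^N\sum\lambda_WG_W.$$
Cancel $x^N$ to obtain $F\equiv\sum\lambda_WG_W\in\cL$.
\end{proof}

\begin{remark}
The ideal $I$ entered the proof only through Observation \ref{sat}. For any number of kinds of boxes, and for arbitrary polynomials $c_s$ that do not involve $x$ or $y$, the same argument proves that $(H+(g)):(x,y)^\infty=\cL$.
\end{remark}

It remains to see that the $G_W$ are the very polynomials listed in \cite{KPU}. We recall the notation used there. A tuple $\mathbf a=(a_1,\dots,a_q)$ of non-negative integers, with $0\le q\le\rho$, is \emph{eligible} if $\alpha=\sum a_i\sigma_i$ is less than $n$. For such a tuple, write
$$n-\alpha=f\sigma_{q+1}+w\quad\text{with}\quad 1\le w\le\sigma_{q+1},\qquad\text{and put}\quad r=\sigma_{q+1}+1-w.$$
The integers $f$ and $r$ are called $f(\mathbf a)$ and $r(\mathbf a)$ in \cite{KPU}. Put
$$\pi_{i,s}=\sum_{e=0}^{\sigma_i-1}c_{s+e}T_{i,\sigma_i+1-e}\qquad\text{and}\qquad
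\pi'_{i,w,j}=\sum_{e=0}^{w}c_{n-w+e}T_{i,w+j-e},$$
and abbreviate
$$P_i(a,s)=\sum_{p=0}^{a-1}T_{i,1}^{\,p}\,T_{i,\sigma_i+1}^{\,a-1-p}\,\pi_{i,s+p\sigma_i}.$$
To each eligible $\mathbf a$ and each $j$ with $1\le j\le r$, \cite[Definition 3.5]{KPU} assigns a polynomial $G_{(\mathbf a,j)}$. For $q=0$, $1$, and $2$, respectively, it is
\begin{align*}
f_j={}&P_1(f,0)\,T_{1,w+j}+T_{1,1}^f\,\pi'_{1,w,j},\\[3pt]
g_{a_1,j}={}&P_1(a_1,0)\,T_{2,\sigma_2+1}^fT_{2,w+j}+T_{1,1}^{a_1}\,P_2(f,a_1\sigma_1)\,T_{2,w+j}\\
&+T_{1,1}^{a_1}T_{2,1}^f\,\pi'_{2,w,j},\\[3pt]
h_{a_1,a_2}={}&P_1(a_1,0)\,T_{2,\sigma_2+1}^{a_2}x^{n-\alpha}+T_{1,1}^{a_1}\,P_2(a_2,a_1\sigma_1)\,x^{n-\alpha}\\
&+T_{1,1}^{a_1}T_{2,1}^{a_2}\sum_{s=\alpha}^nc_sx^{n-s}y^{s-\alpha}.
\end{align*}
The assertion of \cite[Theorem 3.6]{KPU} is that $H$ and the $G_{(\mathbf a,j)}$ generate $\cA$. By the next proposition, this is exactly Theorem \ref{main}.

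\begin{proposition}\label{expand}
The critical words are the words
$$W=T_{1,\sigma_1+1}^{a_1}\cdots T_{q,\sigma_q+1}^{a_q}\;T_{q+1,\sigma_{q+1}+1}^{f}\;T_{q+1,w+j},$$
with $\mathbf a$ eligible and $1\le j\le r$. For this word, $G_W=G_{(\mathbf a,j)}$ in $S$.
\end{proposition}

\begin{proof}
A word is critical exactly when the boxes before the last are full and hold $n-w$ tokens, for some $w\ge1$, while the last box holds at least $w$ tokens. Let $q+1$ be the kind of the last box. Its capacity is positive, so $q\le\rho$, and the box is $T_{q+1,w+j}$ with $1\le j\le\sigma_{q+1}+1-w$. This proves the first assertion.

Group the terms of $G_W$ according to the box that is being emptied. The boxes to its left are already empty, and those to its right are untouched. A full box of kind $i$, other than the last box, which is preceded in $W$ by $s$ tokens accounts for $c_s,\dots,c_{s+\sigma_i-1}$. It contributes $\pi_{i,s}$ times the other boxes. Hence a run of $a$ such boxes, preceded by $s$ tokens, contributes $P_i(a,s)$ times the boxes outside the run. The last box accounts for $c_{n-w},\dots,c_n$, and it contributes $\pi'_{q+1,w,j}$ times the emptied boxes. For $q=0$ and $q=1$, these are the displayed summands of $f_j$ and $g_{a_1,j}$.

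For $q=2$, the runs of kinds $1$ and $2$ give the first two summands of $h_{a_1,a_2}$. The word ends in $x^{n-\alpha}$, which becomes $x^{n-s}y^{s-\alpha}$ in $W_s$ when $s\ge\alpha$. This gives the third summand.
\end{proof}

\section{Minimality and the symbolic power.}

We close by deducing \cite[Theorem 1.11]{KPU}, and the minimality of the equations modulo $H$, from Theorem \ref{main}. The arguments parallel those of \cite[Theorem 1.5 and Proposition 1.20]{KPUd}. Let $A=S/H$, and let $K$ be the ideal of $A$ generated by the top row of $\psi$. Give $x$ and $y$ bi-degree $(1,0)$, and give $T_1,\dots,T_m$ bi-degree $(0,1)$.

\begin{corollary}
Adopt Data \ref{data}.
\begin{enumerate}
\item[(a)] Neither $y^n$ nor $g$ lies in $H$.
\item[(b)] The ideal $K$ is prime and $y^n\cA A=gK^{(n)}$. In particular, $\cA A\cong K^{(n)}(0,-1)$.
\item[(c)] The $G_W$, with $W$ critical, generate $\cA A$ minimally.
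\end{enumerate}
\end{corollary}

\begin{proof}
(a) For $y^n$, use Lemma \ref{pack}(c). The elements of $H$ that are linear in $T_1,\dots,T_m$ are the $R$-linear combinations of the entries of $\bT\varphi'$. Since $\varphi$ is injective, $g$ is not one of them.

(b) Grade the domain $A$ by the number of vacant places, so that $T_{i,j}$ has degree $\sigma_i+1-j$. Then $K=A_{\ge1}$, which is prime. A monomial with at least $n$ vacant places is congruent to $W_n$, where $W$ is the packed word with the same boxes and $n$ more tokens. So the $W_n$ span $A_{\ge n}$, and Theorem \ref{main} and Observation \ref{key} give $y^n\cA A=gA_{\ge n}$.

We have $x^nW_n=y^nW\in K^n$ in $A$, and $x\notin K$; hence $A_{\ge n}\subseteq K^{(n)}$. Conversely, $K^n\subseteq A_{\ge n}$, and an element outside $K$ is regular on $A/A_{\ge n}$ because its component of degree zero is not zero. Thus $K^{(n)}=A_{\ge n}$. The isomorphism is multiplication by $g/y^n$, which has bi-degree $(0,1)$.

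(c) Suppose that some $G_W$ is redundant. Multiply by $x^n$ and cancel $g$ to see that $W$ lies in the ideal of $A$ generated by the other critical words. By Lemma \ref{pack}, $W\equiv MW'$ for a critical word $W'$ and a monomial $M\ne1$. So a proper subcollection of the boxes of $W$ has total capacity at least $n$. This is impossible, because the boxes before the last have total capacity less than $n$, and no box of $W$ has smaller capacity than the last.
\end{proof}

\end{document}
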